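\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ThmA}{Theorem A}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\SL#1{{\rm SL}_{2}(#1)}
\def\PSL#1{{\rm PSL}_{2}(#1)}
\def\V#1{{\rm V}(#1)}
\def\cN{\mathcal{N}}
\def\co{\overline{\Delta}}

\begin{document}

\title[The clique bound for the degree graph]{A direct proof of the clique bound\\ for the degree graph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15}

\begin{abstract}
Let $\V G$ be the vertex set and $\omega(G)$ the clique number of the character degree graph of a finite group $G$. Akhlaghi, Dolfi, Pacifici and Sanus deduced the inequality $|\V G|\leq\max\{2\omega(G)+1,\,3\omega(G)-4\}$ from the classification of the groups for which the complement of this graph has an odd cycle. We give a direct proof, which needs neither that classification nor its solvable case and involves no induction. It rests on comparing the derived subgroups of the groups ${\bf O}^{p'}(G)$ as $p$ runs over the vertices.
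\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\V G$ be the set of primes dividing the degree of some irreducible complex character of $G$. Joining two distinct primes whenever their product divides such a degree, one obtains the \emph{degree graph} $\Delta(G)$. We write $\co(G)$ for its complement, and $\omega(G)$ for the largest size of a \emph{clique}, that is, of a set of pairwise adjacent vertices of $\Delta(G)$.

Following work on graphs with small clique number (\cite{TV,ATV}), Z. Akhlaghi and H.P. Tong-Viet conjectured that $|\V G|\leq 2\omega(G)+1$, and that $|\V G|\leq 2\omega(G)$ when $G$ is solvable. The solvable case was settled in \cite{ACDKP}, by showing that $\co(G)$ is then bipartite. The general conjecture was refuted by Akhlaghi, S. Dolfi, E. Pacifici and L. Sanus in \cite{ADPS}.

\begin{example}[{\cite[Example 1.1]{ADPS}}]
Let $G$ be the direct product of the groups $\PSL u$ for $u\in\{29,67,157,227\}$. Then $\co(G)$ consists of four disjoint triangles and the two isolated vertices $2$ and $3$. Hence $\omega(G)=6$ and $|\V G|=14=3\omega(G)-4$.
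\end{example}

The same paper establishes the correct bound, which we prove anew here.

\begin{ThmA}
Every finite group $G$ satisfies
\begin{enumeratei}
\item $|\V G|\leq 2\omega(G)+1$ when $\omega(G)\leq 5$;
\item $|\V G|\leq 3\omega(G)-4$ when $\omega(G)\geq 5$.
\end{enumeratei}
\end{ThmA}

The proof in \cite{ADPS} consists of two inductions, the first with a case analysis on the normal subgroups of type $\SL f$ or $\PSL f$. Both start from the main theorem of \cite{ACDPS}, which determines the groups with an odd cycle in $\co(G)$. That theorem, in turn, requires a long structural analysis of linear groups, built on \cite{C,DKP}.

We bypass this chain of results, and obtain (a) and (b) together from the following alternative: \emph{either two cliques cover all the vertices but at most one, or three cliques cover all the vertices and each of $2$ and $3$ is adjacent to every other vertex.} (That three cliques always suffice was derived from \cite{ACDPS} by M. Ebrahimi in \cite{E}.) The starting point is that the subgroups ${\bf O}^{p'}(G)'$ and ${\bf O}^{q'}(G)'$ are comparable whenever $p$ and $q$ are non-adjacent. This orients the relevant edges of $\co(G)$, and a single statement, Proposition~\ref{key}, then yields an explicit colouring. No linear groups have to be classified, and the theorem of \cite{ACDKP} is recovered on the way. A reader who prefers to assume \cite{ACDPS} needs only Lemmas~\ref{order} and~\ref{join} and the paragraph in Remark~\ref{shortcut}.

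Several of our tools come from earlier work. The condition $\cN_r$ and its count of Sylow subgroups are studied in \cite{C,ACDPS}. The arguments for Lemma~\ref{layer} are adapted from \cite[Section 3]{ACDKP} (see also \cite[Theorem 19.3]{MW}). The Frattini argument with a primitive prime divisor occurs in \cite[Section 3]{ACDPS}, and the product characters of Lemma~\ref{join}(b) are used in the same way in \cite{ADPS}.

All groups below are finite. The classification of finite simple groups enters through the It\^o--Michler Theorem and Proposition~\ref{simple}. Apart from these, we use the theorems of Zsigmondy and Feit--Thompson, and textbook facts on Clifford theory and coprime action (see \cite{Is,MW}).

\section{The results}

We write $\pi(X)$ for the set of prime divisors of $|X|$, and $n_r(X)$ for the number of Sylow $r$-subgroups of $X$. If $Y$ is a normal subgroup or a quotient of $X$, then $\Delta(Y)$ is a subgraph of $\Delta(X)$ and $n_r(Y)$ divides $n_r(X)$. We first record what we need about simple groups.

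\begin{proposition}\label{simple}
Let $X$ have a unique minimal normal subgroup $S$, and assume that $S$ is non-abelian. If $S$ is not simple, then $\Delta(X)$ is complete. If $S$ is simple, the following hold.
\begin{enumeratei}
\item Unless $S$ is ${\rm J}_1$ or some $\PSL f$, there is $u\in\pi(S)$ such that $\pi(S)\setminus\{u\}$ is a clique of $\Delta(S)$. For $S$ of Lie type, $u$ can be taken to be the characteristic.
\item If $q\in\pi(X)\setminus\pi(S)$, then $S$ is of Lie type, ${\rm Out}(S)$ has a normal Sylow $q$-subgroup, and $q$ is adjacent in $\Delta(X)$ to every other vertex except possibly the characteristic.
\item The order of $S$ is divisible by $6$, unless $S$ is a Suzuki group.
\end{enumeratei}
\end{proposition}

\begin{proof}
The first assertion is the main theorem of \cite{LM}, and (a) is read off from the list of graphs in \cite{W}. For the adjacency in (b), see \cite[Proposition 2.8]{DKP}. The rest is standard information on the orders and automorphisms of the simple groups (see \cite{GLS}, in particular Theorem 2.5.12).
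\end{proof}

From now on $G$ is a fixed group, and adjacency refers to $\Delta(G)$. For a prime $p$, let $K_p={\bf O}^{p'}(G)$ be the subgroup generated by the Sylow $p$-subgroups of $G$, and set
\[N_p=K_p'.\]
For $M\trianglelefteq G$, the group $G/M$ has an abelian normal Sylow $p$-subgroup precisely when $N_p\leq M$. So the It\^o--Michler Theorem says that $p\in\V{G/M}$ if and only if $N_p\not\leq M$.

\begin{lemma}\label{order}
Let $p$ and $q$ be distinct primes.
\begin{enumeratei}
\item If $\chi\in\irr G$ and $p\mid\chi(1)$, then $N_p\not\leq\ker\chi$. The converse holds if $N_p'\leq\ker\chi$.
\item If $p$ and $q$ are non-adjacent vertices, then $N_p\leq N_q'$ or $N_q\leq N_p'$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) Let $\psi\in\irr{K_p}$ lie under $\chi$. Then $\chi(1)$ and $\psi(1)$ have the same $p$-part, and $\psi$ is linear if and only if $N_p\leq\ker\chi$. If $N_p'\leq\ker\chi$, then $\psi(1)$ divides $|K_p:N_p|$, a power of $p$.

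(b) Suppose that $N_p$ and $N_q$ are incomparable. Both primes remain vertices modulo $N_p\cap N_q$, so we may assume that this intersection is trivial. Take $\psi\in\irr{K_p}$ with $p\mid\psi(1)$, and $\theta_p\in\irr{N_p}$ under $\psi$. As $K_p/N_p$ is abelian, all members of $\irr{K_p|\theta_p}$ have the same degree. Hence $p$ divides every degree in $\irr{G|\theta_p}$. Choosing $\theta_q$ likewise, we find that $pq$ divides every degree in $\irr{G|\theta_p\times\theta_q}$, a contradiction.

So let $N_p\leq N_q$, say. If $N_p\not\leq N_q'$, some $\chi\in\irr{G/N_q'}$ has degree divisible by $p$. By (a), $\ker\chi$ contains neither $N_p$ nor $N_q$, and $q\mid\chi(1)$, again a contradiction.
\end{proof}

Let $R$ be the solvable radical of $G$. Then $\V G$ is the disjoint union of $\pi(G/R)$ and
\[\sigma=\{p\in\V G : N_p\text{ is solvable}\}.\]
Let $S_1,\dots,S_n$ (possibly $n=0$) be those minimal normal subgroups of $G/R$ that are simple. Put $C_i=\cent G{S_i}$, $X_i=G/C_i$ and $\pi_i=\pi(X_i)$, and identify $S_i$ with the socle of $X_i$.

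\begin{lemma}\label{join}
The sets $\pi_i$ have the following properties.
\begin{enumeratei}
\item Two non-adjacent primes of $\pi(G/R)$ lie in a common $\pi_i$.
\item If $i\neq j$, then any two distinct primes $p\in\pi_i$ and $q\in\pi_j$ are adjacent.
\end{enumeratei}
Consequently, a prime lying in two of the $\pi_i$ is adjacent to all other primes of $\pi(G/R)$.
\end{lemma}

\begin{proof}
(a) Name the primes $p,q$ so that $N_p\leq N_q$. The socle of $G/R$ has trivial centralizer, so $N_p$ acts non-trivially on some minimal normal subgroup $S$ of $G/R$, and then so does $N_q$. Thus $p,q\in\V{G/\cent GS}$, and $S$ is simple by Proposition~\ref{simple}.

(b) There is $\theta_i\in\irr{S_i}$ such that $p$ divides $\theta_i(1)|G:I_G(\theta_i)|$. This is clear if $p\in\pi(S_i)$. Otherwise, a Sylow $p$-subgroup $P$ of $X_i$ acts faithfully and coprimely on $S_i$, so it moves some $\theta_i$; this character works because $S_iP\trianglelefteq X_i$ by Proposition~\ref{simple}(b). Choose $\theta_j\in\irr{S_j}$ similarly for $q$, and take an irreducible character of $G/R$ over $\theta_i\times\theta_j$.
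\end{proof}

We turn to the primes $p\in\sigma$. A \emph{$p$-layer} is a non-trivial quotient $W=N_p/M$, with $M\trianglelefteq G$, which is either a chief factor of $G$ or an elementary abelian group of order prime to $p$. We write $\irr{G|W}$ for the set of $\chi\in\irr{G/M}$ with $N_p\not\leq\ker\chi$. By Lemma~\ref{order}(a), all these characters have degree divisible by $p$.

For a prime $r\neq p$, we say that $W$ \emph{satisfies $\cN_r$} if $r$ divides the order of $H=G/\cent GW$ and each non-principal $\lambda\in\irr W$ is fixed by exactly one Sylow $r$-subgroup of $H$.

\begin{lemma}\label{layer}
Let $W=N_p/M$ be a $p$-layer. Let $r$ be a prime with $N_r\not\leq M$ that divides no degree in $\irr{G|W}$.
\begin{enumeratei}
\item The Sylow $r$-subgroups of $G/N_p$ are abelian, and every prime divisor of $n_r(G/N_p)$ divides all degrees in $\irr{G|W}$. Moreover, $\cent GW$ normalizes every Sylow $r$-subgroup of $G/K_p$.
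\item If $W$ does not satisfy $\cN_r$, then $W$ is a $p$-group, $N_r\leq K_p$, and $E=N_rN_p/N_p$ is an elementary abelian $p$-group with $|E|>|W|$ and $\cent GE\leq\cent GW$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Note that $r\neq p$. We may assume $M=1$. Let $\lambda\in\irr W$ be non-principal, and let $I=I_G(\lambda)$.

If $p\nmid|W|$, put $L=W$ and $\theta=\lambda$. For a Sylow $p$-subgroup $P$ of $G$ we have $K_p=WP$ and $W=[W,P]$. So $\norm GP$ complements $W$, and $\theta$ extends to $I$. If $W$ is a $p$-group, put $L=K_p$; this is a normal Sylow $p$-subgroup, and $W\leq\zent L$. By \cite[Theorem 13.28]{Is}, a $p$-complement of $I$ fixes some $\theta\in\irr{L|\lambda}$. Then $I_G(\theta)=I$, and $\theta$ extends to $I$ by coprimality.

In both cases, $\theta(1)\beta(1)|G:I|$ is a degree in $\irr{G|W}$ for every $\beta\in\irr{I/L}$. Therefore
\begin{equation}\label{star}
I/L\text{ contains a Sylow $r$-subgroup of $G/L$ as an abelian normal subgroup.}
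\end{equation}
In particular, $n_r(G/L)$ divides $|G:I|$. Since $\lambda$ is arbitrary, $L/W$ is a $p$-group and $L\leq\cent GW\leq I$, part (a) follows.

If $r$ divides $|G:\cent GW|$, then \eqref{star} gives $\cN_r$. So, in (b), a Sylow $r$-subgroup $Q$ of $G$ centralizes $W$, and \eqref{star} yields $QL\trianglelefteq G$ and $N_r\leq L$. Some $\chi\in\irr G$ has degree divisible by $r$, and its kernel contains $W$ but not $N_r$. Hence $L\neq W$, so $L=K_p$ is a $p$-group and $E=[L/W,Q]\neq1$. Also, $Q$ fixes every non-linear irreducible character of $L$, because the inertia group has index prime to $r$.

For $\lambda$ as above, consider the $Q$-invariant alternating form $\lambda([x,y])$ on $L/W$, with radical $Z/W$. The group $Z/\ker\lambda$ is central in $L/\ker\lambda$, so each extension of $\lambda$ to $Z$ is the only constituent on $Z$ of some non-linear member of $\irr L$. Thus $Q$ fixes all these extensions, and hence it centralizes $Z/W$. By invariance of the form, the decomposition $L/W=E\times\cent{L/W}Q$ is orthogonal. So the form is non-degenerate on $E$.

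As this holds for every $\lambda$, the homomorphism $y\mapsto[x,y]$ from $E$ to $W$ is onto whenever $1\neq x\in E$. Its kernel contains $x$, so $|E|>|W|$. Surjectivity also gives $\cent GE\leq\cent GW$. Finally, $[x^p,y]=[x,y]^p=1$ for all $y\in E$, so $x^p=1$.
\end{proof}

\begin{lemma}\label{zs}
Let $W$ be a $p$-layer of order $\ell^d$, with $\ell$ prime, that satisfies $\cN_r$. Set $H=G/\cent GW$.
\begin{enumeratei}
\item $|W|$ is neither a prime nor the square of an odd prime.
\item If $|W|=64$, then $n_r(H)\in\{9,21,63\}$ and $|H|$ is even.
\item If $|W|\neq64$, there is a prime $t>d$ dividing $\ell^d-1$ but no $\ell^e-1$ with $0<e<d$. Every non-trivial $t$-subgroup of $H$ is cyclic and has cyclic centralizer. For $Y\trianglelefteq H$, if $r$ divides $|Y|$ then $t$ divides $n_r(Y)$, and if $t$ divides $|Y|$ then $H/Y$ is metacyclic.
\end{enumeratei}
\end{lemma}

\begin{proof}
Let $Y\trianglelefteq H$ have order divisible by $r$. Each non-principal $\lambda\in\irr W$ is fixed by exactly one Sylow $r$-subgroup of $Y$. If such a subgroup has $\ell^e$ fixed points in $\irr W$, we get
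\begin{equation}\label{count}
n_r(Y)=\frac{\ell^d-1}{\ell^e-1},\qquad 0<e<d.
\end{equation}

(a) By \eqref{count}, $d>1$. Let $d=2$ with $\ell$ odd. Then $n_r(H)=\ell+1$, so $r=\ell$ and $H$ contains $\SL\ell$. Since $p\neq\ell$, the image of $K_p$ is a non-trivial abelian normal Sylow subgroup of $H$. But $\SL\ell$ has no such subgroup, although its order is divisible by every prime in $\pi(H)$.

(b) The first claim follows from \eqref{count}. If $|H|$ is odd, then $(r,n_r(H))$ is $(5,21)$ or $(31,63)$, and $H$ is solvable. As $7^3\nmid|{\rm GL}_6(2)|$ and $7,49\not\equiv1\pmod r$, a Hall $\{7,r\}$-subgroup of $H$ has a normal Sylow $r$-subgroup. So $7\nmid n_r(H)$, a contradiction.

(c) By (a), Zsigmondy's Theorem provides $t$, and $t\mid n_r(Y)$ by \eqref{count}. If $T\neq1$ is a $t$-subgroup of $H$, then $\zent T$ is irreducible on $W$. By Schur's Lemma its centralizer, which contains $T$ and $\cent HT$, is cyclic. Moreover, $\norm HT$ embeds in $\Gamma{\rm L}_1(\ell^d)$ (\cite[Theorem 2.1]{MW}), so it is metacyclic. If $t$ divides $|Y|$, take $T$ to be a Sylow subgroup of $Y$; then $H=Y\norm HT$.
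\end{proof}

By Lemma~\ref{order}(b), every edge of $\co(G)$ that meets $\sigma$ can be written in just one way as an \emph{arrow} $p\to q$, with $p\in\sigma$ and $N_p\leq N_q'$. We call $p$ its \emph{tail} and $q$ its \emph{head}; note that $N_p<N_q$. The arrow is \emph{weak} if $N_q\leq K_p$ and $p$ divides $|N_p:N_p'|$, and \emph{strong} otherwise. In particular, an arrow with head in $\pi(G/R)$ is strong.

For any arrow $p\to r$, Lemma~\ref{layer} applies to $r$ and every $p$-layer. If the arrow is strong, it shows that every $p$-layer satisfies $\cN_r$. We come to the central step.

\begin{proposition}\label{key}
Let $p\to r$ and $q\to s$ be strong arrows, and assume that $N_q$ is not a proper subgroup of $N_p$. Then some irreducible character of $G$ has degree divisible by $p$, by $q$, and by every prime divisor of $n_r(G/N_p)$.
\end{proposition}

\begin{proof}
Let $W=N_p/M$ be a chief factor of $G$, so that $N_q\not\leq M$. By Lemma~\ref{layer}(a), it suffices to show that $q$ divides some degree in $\irr{G|W}$. Suppose it does not, so that Lemma~\ref{layer} applies to $W$ and $q$.

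Assume first that $W$ satisfies $\cN_q$. Let $D$ be the image of $N_q$ in $H=G/\cent GW$, and let $Q$ be a Sylow $q$-subgroup of $H$. Then $Q$ is abelian, $QD\trianglelefteq H$ and $(QD)'=D$. So $n_q(H)$ divides $|D|$, and $D\neq 1$. Choose a chief factor $D/Y$ of $H$. It is $G$-isomorphic to a $q$-layer, so it satisfies $\cN_s$, and its order is neither a prime nor $9$ by Lemma~\ref{zs}(a).

If $|W|\neq64$, the prime $t$ given by Lemma~\ref{zs}(c) for $W$ divides $|D|$. Either $t$ divides $|Y|$ and $H/Y$ is metacyclic, or $D/Y$ is a $t$-group. Either way $D/Y$ is cyclic, hence of prime order. If $|W|=64$, note that $D/Y=[D/Y,Q]$ has order prime to $q$. So $|D/Y|=n_q(H/Y)$ divides $63$, and it is $3$, $7$ or $9$. Both cases are contradictory.

Hence $W$ does not satisfy $\cN_q$, and $E=N_qN_p/N_p$ is as in Lemma~\ref{layer}(b). It is $G$-isomorphic to the $q$-layer $N_q/(N_q\cap N_p)$, so it satisfies $\cN_s$. Now put $H=G/\cent GE$ and $|E|=p^d$. As $H$ is a quotient of $G/K_p$, its order is prime to $p$, and so $|E|\neq64$ by Lemma~\ref{zs}(b). Let $T\leq H$ have order $t$, the prime given by Lemma~\ref{zs}(c) for $E$. The group $H$ acts on $W$, and $T$ acts trivially because $|W|<|E|$.

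Let $Q$ be any Sylow $r$-subgroup of $H$. By Lemma~\ref{layer}(a), $Q$ is abelian and normalized by $T$. The subalgebra of ${\rm End}(E)$ spanned by $Q$ is a product of fields, of total dimension at most $d$ over $\mathbb F_p$, so it has no automorphism of prime order $t>d$. Thus $Q$ lies in the cyclic group $\cent HT$. It follows that $H$, and therefore $G/\cent GW$, has only one Sylow $r$-subgroup. This is impossible, since $W$ satisfies $\cN_r$.
\end{proof}

Let $B$ be the set of heads of strong arrows. Let $A\subseteq\sigma$ be the set of tails of all arrows, weak or strong, whose head is in $B$.

\begin{lemma}\label{colour}
Every arrow lying on a cycle of $\co(G)$ has exactly one end in $A$.
\end{lemma}

\begin{proof}
We make three observations on a weak arrow $p\to q$. Note that $N_q/N_p$ is a non-trivial abelian $p$-group.
\begin{enumerate}[(i)]
\item \emph{If $x\to q$ is any arrow, then $N_x\leq N_p$ and $p\mid n_q(G/N_x)$.} Indeed, $N_x\leq N_q'\leq N_p$, and $n_q(G/N_p)$ is a divisor of $|N_q/N_p|$ greater than $1$.
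\item \emph{No other weak arrow has head $q$.} If $x\to q$ is weak, then $N_x=N_p$ by (i), so $N_q/N_p$ is also an $x$-group and $x=p$.
\item \emph{No arrow has head $p$.} Given $x\to p$, the group $G/N_x$ has abelian Sylow $p$-subgroups by Lemma~\ref{layer}(a). Its quotient $G/N_p'$ does not, because $K_p/N_p'$ maps onto a non-abelian $p$-group.
\end{enumerate}

Now let $p\to q$ be an arrow on a cycle. If $q\in B$, then $p\in A$. Otherwise the arrow is weak and $q\in\sigma$. The other edge of the cycle at $q$ is then an arrow; it has tail $q$ by (ii), and it is strong by (iii). So $q\in A$.

Finally, suppose that both $p$ and $q$ are in $A$. By (iii), $q$ is the tail of a strong arrow. As $N_p<N_q$ and $p,q$ are non-adjacent, Proposition~\ref{key} shows that $p$ is not the tail of a strong arrow. So there are a weak arrow $p\to r$ and a strong arrow $x\to r$. By (i), $N_x\leq N_p<N_q$ and $p\mid n_r(G/N_x)$. Proposition~\ref{key}, applied with $x\to r$ as the first arrow, makes $p$ and $q$ adjacent, a contradiction.
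\end{proof}

\begin{lemma}\label{top}
The following hold.
\begin{enumeratei}
\item Each $\pi_i$ is the disjoint union of a singleton $\{u_i\}$ and two (possibly empty) cliques $\alpha_i$ and $\beta_i$, where $\alpha_i\cap B=\emptyset$, and $u_i=2$ if $S_i$ is a Suzuki group.
\item If $r\in\{2,3\}$ divides the orders of two of the $S_i$, then $r$ is adjacent to every other vertex.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) Write $S=S_i$. There are no $r,s\in B$ with both $s\mid n_r(S)$ and $r\mid n_s(S)$. For otherwise take strong arrows $p\to r$ and $q\to s$, where by symmetry $N_q$ is not a proper subgroup of $N_p$. Since $n_r(S)$ divides $n_r(G/N_p)$, Proposition~\ref{key} makes $q$ and $s$ adjacent, which they are not.

When $S$ is of Lie type, $u_i$ will be the characteristic. By Proposition~\ref{simple}(b), the primes in $\pi_i\setminus\pi(S)$ can then be added to $\beta_i$, so it is enough to partition $\pi(S)$.

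Let $S\simeq\PSL f$, where we may take $f\neq5$. Then $f+1$ and $f-1$ are character degrees of $S$. For odd primes $r\mid f+1$ and $s\mid f-1$, we have $n_r(S)=f(f-1)/2$ and $n_s(S)=f(f+1)/2$. Hence one of $f\pm1$ has no odd prime divisor in $B$. Let $\alpha_i$ consist of its odd prime divisors, and $\beta_i$ of all prime divisors of the other.

The group ${\rm J}_1$ has character degrees $120$, $77$, $133$ and $209$, so its primes form two cliques $\{2,3,5\}$ and $\{7,11,19\}$. The Sylow normalizers for $7$, $11$ and $19$ have orders $42$, $110$ and $114$ (\cite{At}), so at most one of these three primes is in $B$. Let $\alpha_i$ consist of two that are not, let $u_i$ be the third, and put $\beta_i=\{2,3,5\}$.

In all other cases, use Proposition~\ref{simple}(a) and take $\alpha_i=\emptyset$.

(b) Let $r$ divide $|S_1|$ and $|S_2|$. If the claim fails, then by Lemma~\ref{join} there is an arrow $p\to r$, necessarily strong. Take a $p$-layer $W$, and put $C=\cent GW$ and $H=G/C$. For $i=1,2$, Lemma~\ref{layer}(a) shows that $C$ normalizes a Sylow $r$-subgroup of $S_i$. So the image of $C$ in $X_i$ does not contain $S_i$, and $C\leq C_i$.

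Now $Y=C_2/C$ has a section isomorphic to $S_1$, so $r$ divides $|Y|$, while $H/Y\simeq X_2$ is not metacyclic. Lemma~\ref{zs} gives $|W|=64$ and $n_r(H)\in\{9,21,63\}$, whence $r=2$. As $S_1\times S_2$ is normal in the quotient $G/(C_1\cap C_2)$ of $H$, the product $n_2(S_1)n_2(S_2)$ divides $63$. Thus one of its factors is at most $7$, and the corresponding $S_i$ embeds in ${\rm A}_7$. But the non-abelian simple subgroups ${\rm A}_5$, $\PSL7$, ${\rm A}_6$, ${\rm A}_7$ have $5$, $21$, $45$, $315$ Sylow $2$-subgroups respectively, and $5\nmid63$.
\end{proof}

It remains to put the pieces together.

\begin{ThmA}
Every finite group $G$ satisfies
\begin{enumeratei}
\item $|\V G|\leq 2\omega(G)+1$ when $\omega(G)\leq 5$;
\item $|\V G|\leq 3\omega(G)-4$ when $\omega(G)\geq 5$.
\end{enumeratei}
\end{ThmA}

\begin{proof}
Let $U$ be the set of those $u_i$ that are non-adjacent to some other prime of $\pi_i$. It is a clique by Lemma~\ref{join}(b). Put $Z=A\cup\alpha_1\cup\dots\cup\alpha_n$.

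On a cycle of $\co(G)$ avoiding $U$, every edge has exactly one end in $Z$. For an arrow this is Lemma~\ref{colour}, because an end outside $\sigma$ lies in $B$ and hence in no $\alpha_i$. Any other edge lies in some $\pi_i$ and meets no other $\pi_j$, by Lemma~\ref{join}. It avoids $u_i$, so it joins $\alpha_i$ to $\beta_i$. Thus all such cycles have even length, and $\V G\setminus U$ is a union of two cliques.

If $|U|\leq1$, we obtain $|\V G|\leq2\omega(G)+1$.

Otherwise, let $u_1$ and $u_2$ be distinct members of $U$. By Lemma~\ref{top}(b), the prime $2$ is adjacent to every other vertex. So $u_1,u_2\neq2$, and neither $S_1$ nor $S_2$ is a Suzuki group. Then Lemma~\ref{top}(b) applies to $3$ as well. Now $\V G\setminus\{2,3\}$ is a union of three cliques, each of which remains a clique when $2$ and $3$ are added. Therefore
\[|\V G|\leq3(\omega(G)-2)+2=3\omega(G)-4.\]

In either case $|\V G|\leq\max\{2\omega(G)+1,\,3\omega(G)-4\}$, which gives (a) and (b).
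\end{proof}

For solvable $G$ the set $U$ is empty, so the argument also proves the theorem of \cite{ACDKP} that $\co(G)$ is bipartite.

\begin{remark}\label{shortcut}
If one assumes \cite[Theorem A]{ACDPS}, as is done in \cite{ADPS}, the results from Lemma~\ref{layer} to Lemma~\ref{top} can be omitted. That theorem attaches to each odd cycle of $\co(G)$ a normal subgroup $N$ isomorphic to $\SL f$ or $\PSL f$, with $f=4$ or $f>5$, such that the cycle lies in $\pi(N)$ and passes through the prime dividing $f$. Let $U$ be the set of these primes, so that $\V G\setminus U$ is a union of two cliques. We may assume $|U|\geq2$. Distinct subgroups $N$ map onto distinct $S_i$, so Lemma~\ref{join} shows that $U$ is a clique and that $2$ and $3$ are adjacent to all other primes of $\pi(G/R)$. They are also adjacent to each $p\in\sigma$: being odd, $p$ lies in $\V{R/\zent N}$, and $RN/\zent N=R/\zent N\times N/\zent N$. Hence $|\V G|\leq3(\omega(G)-2)+2$, as before.
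\end{remark}

\end{document}
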